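\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Bounded geometry and nilpotent cusps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract:} Dahmani and Yaman showed that a relatively hyperbolic group acts geometrically finitely on some hyperbolic space of bounded geometry precisely when its parabolic subgroups are virtually nilpotent. We give a short proof. One implication is a count of lattice points in the product of a Cayley graph with a line. The other comes from the four-point inequality, with one point sent to infinity.\par}

\section{Introduction}

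Relatively hyperbolic groups, which go back to Gromov \cite{G1} and were developed by Bowditch \cite{Bow} and Farb \cite{F}, are modelled on the fundamental groups of cusped manifolds of negative curvature. When the curvature is pinched, the Margulis lemma forces the cusp groups to be virtually nilpotent. This note concerns a coarse form of that fact, and its converse.

Let $\Gamma$ be a finitely generated group and $\mathcal G$ a family of finitely generated subgroups. Suppose that $\Gamma$ acts properly discontinuously by isometries on a proper geodesic hyperbolic space $(X,d)$, and permutes a collection of disjoint open horoballs with finitely many orbits. We call $X$ an \emph{associated space} if the horoball stabilisers are, up to conjugacy, the members of $\mathcal G$, each is cocompact on its horosphere, and $\Gamma$ is cocompact on the complement of the horoballs (the \emph{thick part}). When such a space exists, $\Gamma$ is \emph{hyperbolic relative to} $\mathcal G$.

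A space has \emph{bounded geometry} if for each $R>0$ there is a number $f(R)$ such that $f(R)$ unit balls suffice to cover any ball of radius $R$, and $f(R)$ balls of radius $1/R$ suffice to cover any unit ball. Thus small scales are constrained as well as large ones.

\begin{theo}[Dahmani--Yaman \cite{DY}]\label{main}
Suppose that $\Gamma$ is hyperbolic relative to $\mathcal G$. Then some associated space has bounded geometry if and only if all members of $\mathcal G$ are virtually nilpotent.
\end{theo}

Our aim is a shorter proof of this theorem. Its original application was the following.

\begin{coro}[\cite{DY}]
If $\Gamma$ is hyperbolic relative to virtually nilpotent subgroups, then it has finite asymptotic dimension.
\end{coro}

The deduction is unchanged. By Bonk and Schramm \cite{BS}, a geodesic hyperbolic space of bounded geometry embeds quasi-isometrically in some $\mathbb H^n$. An orbit map therefore embeds $\Gamma$ coarsely in $\mathbb H^n$, whose asymptotic dimension is $n$. Osin \cite{O} has extended the corollary to parabolic subgroups of finite asymptotic dimension.

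\medskip

We quote the same three general results as \cite{DY}: Gromov's polynomial growth theorem, the Bass--Guivarc'h growth estimate, and Bowditch's model of an associated space. The proof in \cite{DY} goes on to characterise polynomial growth by coverings, to bound the distortion of horospheres on both sides, and to cover a ball one horosphere at a time.

We replace these three steps by one count. A horoball of Bowditch's model is a piece of $K\times\R$, where $K$ is a Cayley graph of its stabiliser $G$, and lengths are divided by the height. Packing a ball centred at height $t$ then amounts to packing a ball of $K\times\R$ with smaller ones, where both radii are proportional to $t$. When we count the points of $G\times\Z$ in these balls, $t$ cancels. This uses no hyperbolic geometry. Small scales need no separate argument, because the points too low for the count form a cocompact set. For the converse, the four-point inequality shows that doubling the word length in $G$ adds only a constant to the displacement of a base point.

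\medskip

Both arguments have close relatives. The rescaling is the usual comparison between a quasihyperbolic metric and the underlying metric. Bj\"orn, Bj\"orn and Shanmugalingam \cite[Theorem 1.2]{BBS} use it to obtain locally doubling measures from doubling measures on bounded uniform spaces. Groves, Stark, Walsh and Whyte \cite[\S 3]{GSWW} rescale deep balls in horoballs and identify their limit by means of Pansu's theorem. Our converse keeps the plan of \cite{DY}, where it is traced to Gromov's generalised Margulis lemma: logarithmic displacement is played against exponential growth. Other versions are in Hamenst\"adt \cite[Proposition 7.1]{Ha}, in Das, Simmons and Urba\'nski \cite[Theorem 11.2.6]{DSU}, and, by way of the Breuillard--Green--Tao theorem, in Cavallucci and Sambusetti \cite[Proposition 3.12]{CS}. Lemma \ref{ultra} is a standard inequality. The main simplification offered here is the count in Proposition \ref{count}, together with the way it is applied.

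\section{Preliminaries}

Balls are closed, and a set is \emph{$\eps$-separated} if its distinct points are at distance at least $\eps$. For a group with a finite generating set, $gr(r)$ denotes the number of elements of word length at most $r$.

\begin{theo}\label{growth}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item[(a)] {\rm (Gromov \cite{G2})} If $gr$ is bounded by a polynomial, then $G$ is virtually nilpotent.
\item[(b)] {\rm (Bass \cite{B}, Guivarc'h \cite{Gu})} If $G$ is virtually nilpotent, there are $C\ge1$ and $D\ge0$ such that $C^{-1}r^D\le gr(r)\le Cr^D$ for all $r\ge1$.
\end{enumerate}
\end{theo}

We use hyperbolicity in the form of the four-point inequality
\[
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(y,z)+d(x,w)\}+2\delta .
\]
The Busemann function of a geodesic ray $\gamma$ is $b(x)=\lim_{t\to\infty}\big(d(x,\gamma(t))-t\big)$. A \emph{horoball} is a set lying between two sublevel sets of such a function, and its \emph{horosphere} is its frontier. In particular $b$ is bounded on the horosphere.

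\begin{lemma}\label{ultra}
For each horosphere $\Sigma$ there is an integer $\kappa\ge0$ such that
\[
d(x,z)\le\max\{d(x,y),d(y,z)\}+\kappa\qquad\text{for all }x,y,z\in\Sigma .
\]
\end{lemma}

\begin{proof}
Put $w=\gamma(t)$ in the four-point inequality, subtract $t$, and let $t\to\infty$. This gives
\[
d(x,z)+b(y)\le\max\{d(x,y)+b(z),\ d(y,z)+b(x)\}+2\delta,
\]
so any integer $\kappa\ge2\delta+2\sup_\Sigma|b|$ will do.
\end{proof}

\section{Nilpotent groups and packings in horoballs}

Let $K$ be the Cayley graph of a finitely generated group $G$, with edges of length $1$. Give $K\times\R$ the Euclidean product metric $\rho$, with length element $ds$, and call the second coordinate $h$ the \emph{height}. Bowditch's horoball $\mathcal C(G)$ is $K\times[1,\infty)$ with length element $ds/h$. Over each edge it is the strip $[0,1]\times[1,\infty)$ of the hyperbolic upper half-plane.

Now let $\Gamma$ be hyperbolic relative to $\mathcal G$, and let $G_1,\dots,G_n$ represent the stabilisers of the orbits of horoballs. Take a Cayley graph of $\Gamma$ for a finite generating set that includes generators of each $G_i$. Along each coset $gG_i$ attach a copy of $\mathcal C(G_i)$ by its vertices of height $1$. The result, with its path metric $d$, is \emph{Bowditch's space}.

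\begin{theo}\label{model}
Bowditch's space is an associated space. Its open horoballs are the parts of height greater than $1$ of the attached copies.
\end{theo}

This is one of the standard equivalences between definitions of relative hyperbolicity, and it places no growth condition on $\mathcal G$. See \cite{Bow}, \cite[Theorem 3.25]{GM} and \cite[Theorem 5.1]{Hr}; the formulation used here is that of \cite[\S 2.1]{MS}.

\begin{prop}\label{count}
Let $H=K\times(1,\infty)$ be a horoball of Bowditch's space whose stabiliser $G$ is virtually nilpotent. There are constants $C,D$ such that, for all $R,\eps>0$ and every $x\in H$ of height $t>e^R(1+6/\eps)$, every $\eps$-separated subset $Z$ of $B(x,R)$ satisfies
\[
|Z|\le C^2\,(1+3Re^{2R}/\eps)^D .
\]
\end{prop}

\begin{proof}
Every point of $K\times\R$ is within $\rho$-distance $1$ of the lattice $G\times\Z$, on which the word metric lies between $\rho$ and $2\rho$. So Theorem \ref{growth}(b), applied to $G\times\Z$, gives $C,D$ such that
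\begin{equation}\label{lattice}
\text{each $\rho$-ball of radius $r\ge2$ contains between $C^{-1}r^D$ and $Cr^D$ lattice points.}
\end{equation}

Along a path in $H$, the change in $\log h$ is at most the $d$-length. A path of $d$-length at most $R$ issuing from $x$ therefore keeps its height between $e^{-R}t>1$ and $e^Rt$. In particular it stays in $H$, and its $\rho$-length is at most $Re^Rt$. Hence
\[
\rho(x,z)\le\lambda t\quad\text{for }z\in Z,\qquad\text{where }\lambda=Re^R .
\]
The $\rho$-geodesic between distinct points $z,z'\in Z$ also stays at height at least $e^{-R}t$, as its endpoints do. So $\eps\le d(z,z')\le e^R\rho(z,z')/t$, that is,
\[
\rho(z,z')\ge3\mu t,\qquad\text{where }\mu=\eps e^{-R}/3 .
\]
Thus the $\rho$-balls of radius $\mu t$ about the points of $Z$ are disjoint, and they lie in the $\rho$-ball of radius $(\lambda+\mu)t$ about $x$. Since $\mu t\ge2$, counting lattice points with \eqref{lattice} gives
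\[
|Z|\cdot C^{-1}(\mu t)^D\le C\big((\lambda+\mu)t\big)^D .
\]
The factor $t^D$ cancels, leaving $|Z|\le C^2(1+\lambda/\mu)^D$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\emph{Virtually nilpotent parabolic subgroups give bounded geometry.}
Let $X$ be Bowditch's space, with a base point $o$. Fix $R,\eps>0$ and put $T=e^R(1+6/\eps)$. We claim that the $\eps$-separated subsets of $B(x,R)$ have at most $N(R,\eps)$ points, for some number $N(R,\eps)$ independent of $x$.

If $x$ lies in a horoball at height greater than $T$, this is Proposition \ref{count}, as there are finitely many orbits of horoballs. Any other $x$ is within $\log T$ of the thick part, hence within some distance $L=L(T)$ of the orbit $\Gamma o$. An element of $\Gamma$ then carries $B(x,R)$ into the fixed compact ball $B(o,L+R)$, whose $\eps$-separated subsets have bounded size. This proves the claim.

The $\eps$-balls about the points of a maximal $\eps$-separated subset cover $B(x,R)$. So $X$ has bounded geometry, with $f(R)=\max\{N(R,1),N(1,1/R)\}$.

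\medskip

\noindent\emph{Bounded geometry gives virtually nilpotent parabolic subgroups.}
Let $X$ be any associated space of bounded geometry, and let $G$ be the stabiliser of one of its horoballs. Choose $o$ on the horosphere, which $G$ preserves, and put
\[
A_n=\{g\in G:\ d(o,go)\le n\}.
\]
These sets are finite because the action is proper.

Let $N=f(2)$. Since $X$ is geodesic, doubling the radii in a cover of $B(o,n)$ by unit balls gives a cover of $B(o,n+1)$. By induction, $N^n$ unit balls cover $B(o,n)$. If $go$ and $g'o$ lie in the same unit ball, then $g^{-1}g'\in A_2$. Therefore
\[
|A_n|\le|A_2|\,N^n .
\]

On the other hand, Lemma \ref{ultra}, applied to the points $o$, $go$, $gg'o$, gives
\[
A_nA_n\subset A_{n+\kappa}.
\]
Choose $m$ so that $A_m$ contains a finite symmetric generating set of $G$. By induction on $k$, every element of word length at most $2^k$ lies in $A_{m+k\kappa}$. Given $r\ge1$, take $k$ with $r\le2^k<2r$. Then
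\[
gr(r)\le|A_{m+k\kappa}|\le|A_2|\,N^{m+k\kappa}\le|A_2|\,N^m\,(2r)^{\kappa\log_2N}.
\]
By Theorem \ref{growth}(a), $G$ is virtually nilpotent. \qed

\end{document}
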